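\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\labelitemi}{$\circ$}

\title[The Penrose inequality for half-spaces in all dimensions]{Doubling of initial data with singular horizons and the Penrose inequality for half-spaces in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of M.~Eichmair and T.~Koerber, we show that an asymptotically flat half-space $(M,g,k)$ of any dimension $n\geq3$ that satisfies the dominant energy condition outside of a trapped set can be doubled to a smooth initial data set with smooth, strictly trapped boundary. The frontier of the trapped set may be singular, even along $\partial M$, and need not meet $\partial M$ orthogonally. For $k=0$, this and a theorem of Y.~Bi and J.~Zhu give
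$$
m\geq\left(\frac12\right)^{\frac n{n-1}}\left(\frac{A}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
$$
where $A$ is the least area needed to enclose the trapped set. This inequality had been established for smooth horizons and $n\leq7$. We characterize equality in all dimensions, and do the same for a sharp mass-capacity inequality. For general $k$, the doubling reduces the spacetime Penrose inequality for half-spaces to the usual spacetime Penrose inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$, let $(M,g)$ be a smooth Riemannian $n$-manifold that is connected and complete and has non-compact boundary, and let $k$ be a smooth symmetric $(0,2)$-tensor on $M$. With $\eta$ the inward unit normal of $\partial M$, we set
$$
\mu=\tfrac12\big(R+(\tr k)^2-|k|^2\big),\quad J=\dv k-d\tr k,\quad H=\dv_{\partial M}(-\eta),\quad \beta=k(\eta,\cdot\,)|_{T\partial M}.
$$
The triple $(M,g,k)$ is an \emph{asymptotically flat half-space} if these four quantities are integrable and if, outside of a compact set, $M$ is identified with $\{x\in\mathbb R^n:x^n\geq0,\ r=|x|>1\}$ in such a way that
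\begin{equation}\label{af}
g-\bar g=O_2(r^{-\tau})\qquad\text{and}\qquad k=O_1(r^{-\tau-1})
\end{equation}
for some $\tau>(n-2)/2$. The metric $\bar g$ is Euclidean. The subscript counts the derivatives that are controlled, each of which gains a factor $r^{-1}$. We assume without loss of generality that $\tau\leq n-2$, and we extend $r$ to a positive function on $M$. The energy $m$, called the mass if $k=0$, and the momentum $P\in\mathbb R^{n-1}$ are
\begin{equation}\label{mass}
\begin{aligned}
m&=\frac1{2\,(n-1)\,\omega_{n-1}}\lim_{r\to\infty}\bigg(\int_{S_r^+}(\partial_jg_{ij}-\partial_ig_{jj})\,\frac{x^i}r+\int_{\partial S_r^+}g_{an}\,\frac{x^a}r\bigg),\\
P_a&=\frac1{(n-1)\,\omega_{n-1}}\lim_{r\to\infty}\int_{S_r^+}\big(k_{ai}-(\tr k)\,g_{ai}\big)\,\frac{x^i}r.
\end{aligned}
\end{equation}
In these formulas, $S_r^+$ is a coordinate hemisphere, $\omega_{n-1}$ is the area of the unit sphere in $\mathbb R^n$, repeated indices are summed, and $1\leq a\leq n-1$. The \emph{dominant energy condition} holds in $N\subset M$ if
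$$
\mu\geq|J|\ \text{ in }N\qquad\text{and}\qquad H\geq|\beta|\ \text{ on }N\cap\partial M.
$$
For $k=0$, this means that $R\geq0$ and $H\geq0$.

The positive mass theorem in this setting is due to S.~Almaraz, E.~Barbosa, and L.~L.~de Lima \cite{ABL} for $k=0$. The case $k\neq0$ was introduced by S.~Almaraz, L.~L.~de Lima, and L.~Mari, who also proposed a Penrose-type inequality \cite[Remark 5.6]{ALM}. The model is the exterior Schwarzschild half-space of mass $m>0$,
\begin{equation}\label{schwarzschild}
\Big(\big\{x\in\mathbb R^n:x^n\geq0,\ r>m^{\frac1{n-2}}\big\},\ (1+m\,r^{2-n})^{\frac4{n-2}}\,\bar g\Big).
\end{equation}
T.~Koerber \cite{Koerber} proved the inequality for $k=0$, $n=3$, and connected free boundary horizons. M.~Eichmair and T.~Koerber then found a doubling theorem \cite[Theorem 8]{EK} that reduces the problem to the Riemannian Penrose inequality of G.~Huisken and T.~Ilmanen \cite{HI}, H.~L.~Bray \cite{Bray}, and H.~L.~Bray and D.~A.~Lee \cite{BrayLee}.

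\begin{thm}[{\cite[Corollary 10 and Theorem 12]{EK}}]\label{EK thm}
Suppose that $3\leq n\leq7$ and $k=0$. Let $\Sigma$ be a smooth, compact, outermost minimal hypersurface whose components are closed or meet $\partial M$ orthogonally. If the dominant energy condition holds outside of $\Sigma$, then $m\geq2^{-\frac n{n-1}}(|\Sigma|/\omega_{n-1})^{\frac{n-2}{n-1}}$, and equality holds only for \eqref{schwarzschild}.
\end{thm}

C.~Li \cite{Li} has since allowed $M$ to have further, arbitrary ends, again for $n\leq7$ and $k=0$. C.~Xia, J.~Yin, and X.~Zhou \cite{XYZ} have obtained mass-capacity inequalities for three-dimensional half-spaces of simple topology. For ends modeled on all of $\mathbb R^n$, Y.~Bi and J.~Zhu \cite{BZ} have proved the Riemannian Penrose inequality in every dimension, relying on the recent advances \cite{BHHSZ,BW} on the positive mass theorem; see also \cite{O0}. A proof of the spacetime Penrose inequality for such ends is presented in the preprints \cite{O1,O2}.

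The theorem of Y.~Bi and J.~Zhu cannot simply be inserted into the argument of \cite{EK}. If $n\geq8$, then $\Sigma$ may have singular points, and these may lie on $\partial M$, where the metric of the double has to be changed. Smoothness of $\Sigma$ is used in \cite{EK} to turn $\Sigma$ into a strict barrier, to solve boundary value problems outside of $\Sigma$, and to follow the horizon under perturbations.

\subsection*{Outline of the results}
We prove a doubling theorem that requires neither $n\leq7$, nor $k=0$, nor that $\Sigma$ be smooth, outermost, or orthogonal to $\partial M$.

Let $K\subset M$ be non-empty and compact with connected complement $N=M\setminus K$. Its frontier is $\Sigma=K\cap\overline N$. Let $\Sigma_{\rm reg}$ be the set of points of $\Sigma\setminus\partial M$ near which $K$ is a domain with smooth boundary. The set $S=\Sigma\setminus\Sigma_{\rm reg}$ is compact and contains $\Sigma\cap\partial M$. On $\Sigma_{\rm reg}$, let $\nu$ be the unit normal pointing into $N$ and let $\theta=\dv_\Sigma\nu+\tr_\Sigma k$ be the expansion. A \emph{test function} at $x\in\Sigma$ is a function $\phi$, smooth near $x$, such that $d\phi(x)\neq0$ and $\phi|_K$ has a local maximum at $x$. We call $K$ \emph{trapped} if
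\begin{itemize}
\item[(T1)] $\theta\leq0$ on $\Sigma_{\rm reg}$,
\item[(T2)] the Hausdorff dimension of $S$ is less than $n-1$, and
\item[(T3)] whenever $\phi$ is a test function at $x\in S$, we have $x\in\partial M$ and $\partial_\eta\phi(x)\leq0$.
\end{itemize}
Conditions (T2) and (T3) hold if $\Sigma$ is a smooth hypersurface transverse to $\partial M$ and the dihedral angle of $N$ along $\partial\Sigma$ is at most $\pi/2$. They also hold in every dimension if $\Sigma$ is a locally area-minimizing frontier with free boundary; see Lemma \ref{minimizers}.

Let $\Per(E)$ be the perimeter of $E\subset M$ in $M\setminus\partial M$. The enclosing area and the capacity of $K$ are
\begin{align*}
A(K)&=\inf\{\Per(E):E\text{ is bounded and contains a neighborhood of }K\},\\
\capa(K)&=\frac1{(n-2)\,\omega_{n-1}}\inf\Big\{\int_M|\nabla f|^2:f\text{ is Lipschitz with compact support},\ f=1\text{ near }K\Big\}.
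\end{align*}
If $k=0$, we say that a trapped set $K$ is \emph{bounded by a horizon} if $\Per(E)>\Per(K)$ for every bounded $E\supset K$ with $|E\setminus K|>0$. In this case, $A(K)=\mathcal H^{n-1}(\Sigma)$. The outermost minimizing enclosure $K^*$ of any trapped set $K$ is bounded by a horizon and satisfies $A(K^*)=A(K)$; see Lemma \ref{hull}.

A \emph{regular exterior} is a smooth, connected, complete initial data set $(\tilde N,\tilde g,\tilde k)$ with non-empty compact boundary and one end, modeled on $\mathbb R^n$, such that
\begin{itemize}
\item $\tilde g-\bar g=O_\ell(r^{-\tau})$ and $\tilde k=O_\ell(r^{-\tau-1})$ for every $\ell$,
\item $\tilde\mu$ is integrable and $\tilde\mu>|\tilde J|$ everywhere, and
\item $\theta<0$ on $\partial\tilde N$ with respect to the normal pointing into $\tilde N$.
\end{itemize}
Its energy $\tilde m$, momentum $\tilde P\in\mathbb R^n$, and enclosing area $\tilde A$ are defined in Appendix \ref{af appendix}.

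\begin{thm}\label{doubling}
Let $(M,g,k)$ be an asymptotically flat half-space of dimension $n\geq3$ that satisfies the dominant energy condition outside of a trapped set $K$. For every $\varepsilon>0$, there is a regular exterior $(\tilde N,\tilde g,\tilde k)$, where $\tilde N$ is a domain in the double of $M$, such that
$$
|\tilde m-2\,m|+|\tilde P-(2\,P,0)|+|\tilde A-2\,A(K)|<\varepsilon.
$$
If $k=0$, then $\tilde k=0$.
\end{thm}

The proof of Theorem \ref{doubling} uses no positive mass theorem or Penrose inequality. The next two results also use the inequality of \cite{BZ}, quoted as Theorem \ref{BZ thm}, but not its equality case.

\begin{thm}\label{penrose}
Under the assumptions of Theorem \ref{doubling} with $k=0$,
\begin{equation}\label{RPI}
m\geq\left(\frac12\right)^{\frac n{n-1}}\left(\frac{A(K)}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\end{equation}
Equality holds if and only if $(M\setminus K^*,g)$ is isometric to \eqref{schwarzschild}.
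\end{thm}

\begin{thm}\label{capacity}
Under the assumptions of Theorem \ref{doubling} with $k=0$, we have $m\geq\capa(K)$. Equality holds if and only if $(M\setminus K,g)$ is isometric to \eqref{schwarzschild}.
\end{thm}

\begin{rema}
The hypersurface $\Sigma$ in Theorem \ref{EK thm} bounds a trapped set with $A(K)=|\Sigma|$; see \cite[Lemma 2.3]{Koerber}. Thus, Theorem \ref{penrose} extends Theorem \ref{EK thm} to all dimensions. Further ends behind $\Sigma$, complete or not, are also covered. Indeed, nothing is assumed inside of $K$, so $M$ can be replaced by a smooth subdomain that contains a neighborhood of $\overline N$.
\end{rema}

For general $k$, let $(\mathrm P_n)$ denote the spacetime Penrose inequality in the following weak form: every orientable regular exterior of dimension $n$ satisfies $\tilde m>|\tilde P|$ and $(\tilde m^2-|\tilde P|^2)^{1/2}\geq\frac12\,(\tilde A/\omega_{n-1})^{\frac{n-2}{n-1}}$.

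\begin{coro}\label{spacetime}
Assume $(\mathrm P_n)$. If $(M,g,k)$ and $K$ are as in Theorem \ref{doubling} and $M$ is orientable, then $m>|P|$ and
$$
\sqrt{m^2-|P|^2}\geq\left(\frac12\right)^{\frac n{n-1}}\left(\frac{A(K)}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
$$
\end{coro}

\begin{rema}
$(\mathrm P_3)$ is contained in the main inequality of \cite[\S2]{O2}, with vanishing electromagnetic field. The preprint \cite{O1} treats all $n\geq3$. For $n\geq5$, it asks for more differentiated decay than \eqref{af}, which is why we arrange for all derivatives to decay. We have not verified these recent preprints, nor compared the hypotheses of \cite{O1} with ours in detail, and therefore keep $(\mathrm P_n)$ as an assumption. We do not treat equality in Corollary \ref{spacetime} when $k\neq0$.
\end{rema}

\subsection*{Outline of the proof}
As in \cite{EK}, we make all inequalities strict, reflect across $\partial M$, and smooth the double. The first and the last step require new arguments.

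In Section \ref{reduction section}, we replace $K$ by a smooth, strictly trapped domain. We start from equidistant hypersurfaces, as in M.~Gromov's mean-convex smoothing \cite{Gromov}, which is also used in \cite{BZ}. This method needs a strict inequality, and a smooth conformal factor cannot be expected to provide one at a singular point. We instead obtain strictness near $S$ from the speed of the equidistants. This speed is built from a Riesz-type potential of $S$ whose Hessian has large trace on every hyperplane. Such kernels appear in \cite{HL}, and singular potentials are used to blow up the singular set of a minimal hypersurface in \cite{BHHSZ,BW}. Because $S$ includes $\Sigma\cap\partial M$, no regularity at the free boundary is needed. Corners are rounded by a variant of a lemma of M.~Kriele and S.~Hayward \cite{KH}.

In Section \ref{gluing section}, we smooth the double. On compact sets, the estimates are those of P.~Miao \cite{Miao}; see H.~C.~Jang and A.~F.~Wood \cite{JW} for corners with $k\neq0$. We mollify in the manner of G.~de Rham, by averaging over diffeomorphisms, and choose these to be rotations and dilations near infinity. They preserve the linearized dominant energy condition, so we need no reduction to conformally flat ends.

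In Section \ref{rigidity section}, we prove Theorem \ref{capacity} by a second reflection, following G.~Bunting and A.~Masood-ul-Alam \cite{BM} and H.~L.~Bray \cite{Bray}. Equality in \eqref{RPI} forces $m=\capa(K^*)$, by the first step of the flow in \cite{Bray}. To analyze this case, we make the variational argument of R.~Schoen and S.-T.~Yau \cite{SY} uniform along the smooth approximations. This produces two conformal Ricci-flat metrics, which determine $g$ by a computation of H.~Brinkmann \cite{Brinkmann}.

\section{Reduction to smooth trapped domains}\label{reduction section}

Throughout this section, $(M,g,k)$ and $K$ are as in Theorem \ref{doubling}. We fix $\sigma\in(0,2\,\tau-n+2)$ and put $\kappa=2\,(n-1)/(n-2)$. The conformal data $(g^u,k^u)$, the operator $L$, and admissible functions are defined in Appendix \ref{conformal appendix}. For a smooth function $F$ with $dF\neq0$ and $\Pi=\ker dF$, we write
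$$
\mathcal TF=\tr_\Pi\nabla^2F-|\nabla F|\,\tr_\Pi k.
$$
Thus, $\mathcal TF>0$ if and only if the level set of $F$ has negative expansion with respect to $-\nabla F/|\nabla F|$.

\begin{prop}\label{reduction}
Let $W$ be a neighborhood of $K$ and $\varepsilon>0$. There are a positive function $u$, with $u-1$ admissible, and a compact set $\Omega\subset W$ such that the following hold.
\begin{itemize}
\item $|u-1|_{C^2(M)}+|m(g^u)-m(g)|<\varepsilon$.
\item $\Omega$ contains a neighborhood of $K$, and $M\setminus\Omega$ is connected.
\item Near its frontier $\Gamma$, we have $\Omega=\{F\geq0\}$, where $F$ is smooth, $dF\neq0$, and $\partial_\eta F=0$ on $\partial M$.
\item With respect to $(g^u,k^u)$, we have $\theta<0$ on $\Gamma$, and there are $c>0$ and an open set $U\supset\overline{M\setminus\Omega}$ with
\begin{equation}\label{strict}
\mu-|J|\geq c\,r^{-n-\sigma}\ \text{ in }U\qquad\text{and}\qquad H-|\beta|\geq c\,r^{1-n-\sigma}\ \text{ on }U\cap\partial M.
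\end{equation}
\end{itemize}
\end{prop}

We extend $(M,g,k)$ smoothly to a manifold $M'$ without boundary. Suppose that hypersurfaces $\Sigma_t$ near $K$, with tangent planes $\Pi$ and second fundamental form $\mathrm{II}$, move with velocity $f\,\nu$, where $f>0$ is a function on $M'$. Along the trajectories,
$$
\theta'=-\Delta_{\Sigma_t}f-\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)f+f\,\tr_\Pi\nabla_\nu k+2\,k(\nabla^{\Sigma_t}f,\nu).
$$
Since $\Delta_{\Sigma_t}f=\tr_\Pi\nabla^2f-(\theta-\tr_\Pi k)\,\partial_\nu f$, there is $C_0$, depending only on $(g,k)$ near $K$, such that
\begin{equation}\label{evolution}
\theta'\leq\theta\,\partial_\nu f+q_f\qquad\text{where}\qquad q_f=C_0\,(f+|\nabla f|)-\min_\Pi\tr_\Pi\nabla^2f.
\end{equation}
The minimum is taken over all hyperplanes in the tangent space.

\begin{lem}\label{speed}
There is a positive $f\in C^\infty(M')$ such that $q_f<0$ on $S$ and such that $\partial M$ is strictly convex at the points of $\Sigma\cap\partial M$ with respect to $\hat g=f^{-2}g$.
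\end{lem}

\begin{proof}
If $h$ is the second fundamental form of $\partial M$ with respect to $-\eta$, then the corresponding form for $\hat g$ is $f^{-1}(h+(\partial_\eta\log f)\,g)$. Choose $\phi_1\in C^\infty(M')$ with $h+(\partial_\eta\phi_1-1)\,g>0$ along $\Sigma\cap\partial M$. By (T2), Lemma \ref{potential} applies to $S$. Let $\phi_2$ be the function it provides for a constant $\Lambda$, and let $f=e^{\phi_1+\phi_2}$. The convexity holds because $|\nabla\phi_2|\leq1$ on $S\supset\Sigma\cap\partial M$. On $S$, we also have $|\nabla f|\leq C f$ and $\tr_\Pi\nabla^2f\geq(\Lambda-C)f$ with $C$ independent of $\Lambda$. It remains to take $\Lambda$ large.
\end{proof}

We fix this function $f$ and let $d$ be the $\hat g$-distance to $K$ in $M'$.

\begin{lem}\label{foot}
Let $x\in N$ with $s=d(x)$ sufficiently small, and let $\gamma:[0,s]\to M'$ be a shortest $\hat g$-geodesic from $K$ to $x$. Then $\gamma(0)\in\Sigma_{\rm reg}$ and $\gamma((0,s))\subset N\setminus\partial M$. If $x\in\partial M$, then $g(\gamma'(s),\eta)<0$.
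\end{lem}

\begin{proof}
For $s$ small, $\gamma$ is close to $\Sigma$. If it meets $\partial M$, it is therefore close to $\Sigma\cap\partial M$. Let $t$ be the signed $\hat g$-distance to $\partial M$, positive inside of $M$. By Lemma \ref{speed}, $b=t-C\,t^2$ has negative definite $\hat g$-Hessian near $\Sigma\cap\partial M$ if $C$ is large. Hence $b\circ\gamma$ is strictly concave, and it is non-negative at both endpoints. So $\gamma$ stays in $M$, can meet $\partial M$ only at its endpoints, and does so transversely. In particular, $\gamma(0)\in\Sigma$.

The function $\phi=-\dist_{\hat g}(\,\cdot\,,x)$ is a test function at $\gamma(0)$ with $\hat g$-gradient $\gamma'(0)$. If $\gamma(0)\in\partial M$, then $\partial_\eta\phi>0$ there. By (T3), $\gamma(0)\notin S$.
\end{proof}

In particular, $\Sigma_{\rm reg}\neq\emptyset$. Thus $K$ has interior points, and $A(K)>0$ by the isoperimetric inequality.

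\begin{lem}\label{barrier}
There is an admissible function $v$ such that the following holds for all small $s>0$. Near each $x\in M$ with $d(x)=s$, there is a smooth function $F\leq s-d$ such that
\begin{itemize}
\item $F(x)=0$ and $dF(x)\neq0$,
\item $\mathcal TF(x)>0$ with respect to $(g^{1+sv},k^{1+sv})$, and
\item $\partial_\eta F(x)>0$ if $x\in\partial M$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $c,\,C>0$ and open sets $V'\Subset V$ containing $S$ such that $q_f\leq-c$ in $V$ and $q_f\leq C$ near $K$. The set $\Sigma\setminus V'$ is a compact subset of $\Sigma_{\rm reg}$. By Lemma \ref{supersolutions}(iii), there is an admissible $v$ with $\partial_\nu v\leq0$ on $\Sigma_{\rm reg}$ and $\kappa\,\partial_\nu v\leq-3\,C$ on $\Sigma\setminus V'$.

Let $\gamma$ be as in Lemma \ref{foot} and $z=\gamma(0)$. We use E.~Calabi's trick. Let $\Sigma_0\subset K$ be a small hypersurface tangent to $\Sigma$ at $z$ whose principal curvatures at $z$ exceed those of $\Sigma$ by $s^2/(n-1)$. For $0<t\leq s$, the $\hat g$-sphere of radius $t$ about $\gamma(t)$ is smooth and touches $K$ from the outside at $z$. Its contact with $\Sigma_0$ is therefore non-degenerate, so $\gamma(t)$ is not a focal point of $\Sigma_0$. The $\hat g$-parallel hypersurfaces $\Sigma_t$ are thus smooth near $\gamma(t)$, and they foliate a neighborhood of $x$. Define $F=s-t$ on $\Sigma_t$. Since $\Sigma_0\subset K$, we have $F\leq s-d$. The $\hat g$-gradient of $F$ at $x$ is $-\gamma'(s)$, which gives the first and the third property.

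The hypersurfaces $\Sigma_t$ move with velocity $f\,\nu$. Let $\theta(t)$ be their expansion at $\gamma(t)$ with respect to $(g,k)$. By (T1), $\theta(0)\leq s^2$. We integrate \eqref{evolution}, noting that the integrating factor lies in $[1/2,2]$ when $s$ is small. This gives
$$
\theta(s)\leq2\,s^2-\tfrac12\,c\,s\ \text{ if }z\in V'\qquad\text{and}\qquad\theta(s)\leq2\,s^2+2\,C\,s\ \text{ in general}.
$$
Moreover, $\partial_\nu v(x)=\partial_\nu v(z)+O(s)$ uniformly in $x$, because $\nu$ is the normalized velocity of a $\hat g$-geodesic. By \eqref{conformal}, the expansion of $\Sigma_s$ at $x$ with respect to $(g^{1+sv},k^{1+sv})$ is a positive multiple of
$$
\theta(s)+\kappa\,s\,\partial_\nu v(z)+O(s^2)\leq-\min\{c/2,C\}\,s+O(s^2)<0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Since $N$ is connected, we may shrink $W$ so that it is open and bounded and $M\setminus W$ is connected. Fix $s\in(0,1/2)$ so small that Lemma \ref{barrier} applies, that $M\cap\{d\leq3\,s\}\subset W$, and that $1+s\,v$ is positive and has the first asserted property. Until the last step, $\mathcal T$ refers to $(g^{1+sv},k^{1+sv})$. Let $D=\max\{s-d,-1\}$ on $M$.

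\emph{Step 1: a smooth domain.} Let $x\in\{D=0\}$. We subtract a small multiple of the squared distance to $x$ from the function in Lemma \ref{barrier} and interpolate with the constant $-2$. This gives $F_x\in C^\infty(M)$ with $F_x(x)=0$, $F_x<D$ on $M\setminus\{x\}$, and $F_x=-2$ outside of a compact set. There is an open neighborhood $V_x$ of $x$ such that $dF_x\neq0$ and $\mathcal TF_x>0$ in $V_x$ and $\partial_\eta F_x>0$ on $V_x\cap\partial M$. Choose $c_x\in(0,s/2)$ with $F_x+2\,c_x<D$ outside of $V_x$.

Finitely many sets $\{F_{x_i}+c_{x_i}>0\}$, $1\leq i\leq p$, cover $\{D=0\}$. Let $F_i=F_{x_i}+c_i$ with $c_i\in(c_{x_i},2\,c_{x_i})$. By Sard's theorem, we can choose the $c_i$ such that, for $i\neq j$, the differentials $dF_i$ and $dF_j$ are linearly independent on $\{F_i=F_j=0\}$. The set $\{D\geq0\}\setminus\bigcup_i\{F_i>0\}$ is a compact subset of $\{D>0\}$. Let $F_0\in C^\infty(M)$ be positive on this set and equal to $-1$ on $\{D\leq0\}$.

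Then $\max_{0\leq i\leq p}F_i$ is positive on $\{d\leq s\}$ and at most $-s$ on $\{d\geq3\,s\}$. If $F_i(y)=\max_jF_j(y)=0$, then $D(y)<0$, so that $i\geq1$ and $y\in V_{x_i}$. Hence Lemma \ref{corners} applies to $G=\sum_ie^{\lambda F_i}$. Take $\lambda$ large, let $a\in(1/2,1)$ be a regular value of both $G$ and $G|_{\partial M}$, and put $F^+=G-a$. Then
\begin{itemize}
\item $F^+>0$ on $\{d\leq s\}$ and $F^+\leq-1/4$ on $\{d\geq3\,s\}$,
\item $dF^+\neq0$ and $\mathcal TF^+>0$ on $\{F^+=0\}$, and
\item $\partial_\eta F^+>0$ and $d(F^+|_{\partial M})\neq0$ on $Y=\{F^+=0\}\cap\partial M$.
\end{itemize}

\emph{Step 2: the contact angle.} Let $(y,t)$ be Fermi coordinates of $\partial M$ near $Y$ and $b(y)=\partial_tF^+(y,0)$. Given $\Lambda>0$, let $\chi:M\to[0,1]$ be smooth, equal to $1$ near $Y$, and compactly supported in $\{\Lambda\,t<b\}$. Define
$$
F^-=F^+-\chi\,(2\,b\,t-\Lambda\,t^2)-(1-\chi).
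$$
Then $F^-\leq F^+$ and $\{F^-=F^+=0\}=Y$. On $Y$, the form $dF^-=dF^+-2\,b\,dt$ does not depend on $\Lambda$ and is a multiple of neither $dF^+$ nor $dt$. The only term of $\nabla^2F^-$ on $Y$ that depends on $\Lambda$ is $2\,\Lambda\,dt^2$. Consequently, $\mathcal TF^->0$ on $Y$ if $\Lambda$ is large.

We apply Lemma \ref{corners} to $G'=e^{\lambda F^+}+e^{\lambda F^-}$, choose a regular value $a'\in(1/2,1)$, and put $F=G'-a'$. On $\partial M$ near $Y$, we have $F^-=F^+$ and $\partial_tF^-=-\partial_tF^+$, and hence $\partial_\eta F=0$. For $\lambda$ large, $\{F=0\}\cap\partial M$ lies in this neighborhood of $Y$, $\mathcal TF>0$ on $\{F=0\}$, and $M\cap\{d\leq s\}\subset\{F\geq0\}\subset W$. Let $\Omega$ be the union of $\{F\geq0\}$ and the bounded components of its complement. Since $M\setminus W$ is connected and unbounded, $\Omega\subset W$.

\emph{Step 3: strictness.} Let $v'$ be the function from Lemma \ref{supersolutions}(ii) for $Z=M\cap\{d\geq s/2\}$, and let $u=1+s\,v+s'\,v'$. If $s'>0$ is small, then the properties established so far persist. By \eqref{conformal}, \eqref{strict} holds with $U=M\cap\{d>s/2\}$.
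\end{proof}

\section{Smoothing of the double}\label{gluing section}

In this section, we write $(g,k)$ for the data $(g^u,k^u)$ of Proposition \ref{reduction}. Thus \eqref{strict} holds and $\theta<0$ on $\Gamma$. The indices $a,\,b$ run from $1$ to $n-1$.

\begin{lem}\label{chart}
There is a chart that satisfies \eqref{af}, gives the same values of $m$ and $P$, and in which $g_{an}=0$ on $\partial M$ outside of a compact set.
\end{lem}

\begin{proof}
Write $x=(x',x^n)$ and define $B=O_2(r^{-\tau})$ on $\{x^n=0\}$ by $g_{ab}B^b=g_{an}$. Let $\rho$ be a mollifier supported in the unit ball of $\mathbb R^{n-1}$, and let $\chi\in C_c^\infty((-1/4,1/4))$ be equal to $1$ near $0$. For $r$ large, put $X^n=0$ and
$$
X^a(x)=-\chi(x^n/r)\,x^n\int B^a(x'+x^nz)\,\rho(z)\,dz.
$$
After integration by parts, each first derivative of $x^n\int B^a(x'+x^nz)\,\rho(z)\,dz$ takes the form $\int B^a(x'+x^nz)\,\hat\rho(z)\,dz$ with another kernel $\hat\rho$. Hence $X=O_3(r^{1-\tau})$. We cut off $X$ so that it vanishes on a large ball and $|DX|<1/2$. Then $\Psi=\operatorname{id}+X$ is a diffeomorphism of the half-space. Far out on the boundary, $D\Psi(e_n)=e_n-B^ae_a$, which is $g$-normal to $\partial M$.

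The data $(\Psi^*g,\Psi^*k)$ satisfy \eqref{af}, and
$$
(\Psi^*g)_{ij}=g_{ij}+\partial_iX^j+\partial_jX^i+O_1(r^{-2\tau}),\qquad\Psi^*k=k+O(r^{-2\tau-1}).
$$
The error terms do not contribute to \eqref{mass}. The first integral in \eqref{mass} changes by the flux of the divergence-free field with components $\partial_j(\partial_jX^i-\partial_iX^j)$. Applying the divergence theorem on the half-ball and then on its flat face, we see that this flux equals $-\int_{\partial S^+_r}\partial_nX^a\,x^a/r$. It cancels the change of the second integral.
\end{proof}

We use this chart from now on. Choose a vector field that is a positive multiple of $\eta$ along $\partial M$ and equal to $e_n$ near infinity. Its flow gives collar coordinates $(y,t)\in\partial M\times[0,t_0)$, with $t_0\leq1$, and hence a smooth structure on the double $\tilde M$. Let $\pi:\tilde M\to M$ be the projection and $T=\pi^{-1}(\partial M)=\{t=0\}$. The end of $\tilde M$ is the complement of a ball in $\mathbb R^n$.

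We denote $(\pi^*g,\pi^*k)$ by $(g,k)$ as well. The components $g_{ab},\,g_{tt},\,k_{ab},\,k_{tt}$ are even in $t$, the components $g_{at},\,k_{at}$ are odd, and $g_{at}=0$ on $T$. Thus $g$ is Lipschitz and
\begin{equation}\label{jumps}
\text{among the components of $\partial g$ and $k$, only $\partial_tg_{ab}$, $\partial_tg_{tt}$, and $k_{at}$ can jump across $T$.}
\end{equation}

Choose vector fields $X_1,\dots,X_p$ that span every tangent space of $\tilde M$, each of which is, outside of a compact set, either zero, an infinitesimal rotation, or $x^i\partial_i$. For $z\in\mathbb R^p$, let $\Phi_z$ be the time-one flow of $\sum_iz_iX_i$. If $|z|\leq1$, then $\Phi_z(x)=e^{\lambda(z)}\,O(z)\,x$ outside of a fixed compact set, where $\lambda$ is linear and $O(z)\in SO(n)$. With $\rho_\delta\geq0$ a standard mollifier supported in $\{|z|<\delta\}$, we define
$$
g_\delta=\int e^{-2\lambda(z)}\,\Phi_z^*g\ \rho_\delta(z)\,dz\qquad\text{and}\qquad k_\delta=\int e^{-\lambda(z)}\,\Phi_z^*k\ \rho_\delta(z)\,dz.
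$$
For $\delta$ small, $z\mapsto\Phi_z(x)$ is a submersion on $\{|z|\leq\delta\}$ for every $x$. These averages are therefore given by smooth kernels, and $(g_\delta,k_\delta)$ is smooth. In the end, the averaging fixes $\bar g$ and commutes with dilations. By scaling,
$$
g_\delta-\bar g=O_\ell(r^{-\tau})\qquad\text{and}\qquad k_\delta=O_\ell(r^{-\tau-1})
$$
for every $\ell$, with constants that depend on $\delta$. Also, $g_\delta\to g$ uniformly on $\tilde M$. Quantities computed from $(g_\delta,k_\delta)$ carry the subscript $\delta$. All constants below are independent of $\delta$.

\begin{lem}\label{far}
There are $r_0,\,c>0$ such that, for all small $\delta$, $\mu_\delta-|J_\delta|\geq c\,r^{-n-\sigma}$ on $\{r\geq r_0\}$. Moreover, $\mu_\delta$ and $J_\delta$ are integrable, and $(m_\delta,P_\delta)\to(2\,m,(2\,P,0))$ as $\delta\searrow0$.
\end{lem}

\begin{proof}
We work in the end. Let $h=g-\bar g$ and let $\varsigma$ be the Euclidean surface measure of $T$. With $\mathfrak m=dx+r\,\varsigma$, we have $|\partial^2h|+|\partial k|\leq C\,r^{-\tau-2}\,\mathfrak m$ in the sense of measures. The linearized constraints
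$$
\bar\mu=\tfrac12\,(\partial_i\partial_jh_{ij}-\partial_i\partial_ih_{jj})\qquad\text{and}\qquad\bar J_i=\partial_jk_{ij}-\partial_ik_{jj}
$$
are measures. By \eqref{jumps}, the singular parts of $\bar\mu$, $\bar J_a$, and $\bar J_n$ are $-\partial_nh_{aa}\,\varsigma$, $2\,k_{an}\,\varsigma$, and $0$, with boundary values taken from $\{x^n>0\}$. Therefore,
\begin{align*}
\bar\mu&=\big(\mu+O(r^{-2\tau-2})\big)\,dx+2\,\big(H+O(r^{-2\tau-1})\big)\,\varsigma,\\
\bar J&=\big(J+O(r^{-2\tau-2})\big)\,dx+2\,\big(\beta+O(r^{-2\tau-1})\big)\,\varsigma.
\end{align*}
These measures are finite. Since $2\,\tau+2>n+\sigma$, \eqref{strict} gives $\bar\mu-|\bar J|\geq c\,r^{-n-\sigma}\,\mathfrak m$ for $r$ large.

The linearized constraints of $(e^{-2\lambda}\,\Phi_z^*h,e^{-\lambda}\,\Phi_z^*k)$ are $e^{2\lambda}\,\bar\mu\circ\Phi_z$ and $e^{2\lambda}\,O^{-1}\bar J\circ\Phi_z$, where measures are composed with $\Phi_z$ as generalized functions. Let $\mathfrak m_\delta=\int\mathfrak m\circ\Phi_z\,\rho_\delta\,dz$. This is a smooth function and $\mathfrak m_\delta\geq1$. Averaging and using the triangle inequality, we obtain, for $h_\delta=g_\delta-\bar g$,
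\begin{gather*}
\bar\mu_\delta-|\bar J_\delta|\geq c\,r^{-n-\sigma}\,\mathfrak m_\delta,\\
|\partial^2h_\delta|+|\partial k_\delta|\leq C\,r^{-\tau-2}\,\mathfrak m_\delta,\qquad|h_\delta|+r\,|\partial h_\delta|+r\,|k_\delta|\leq C\,r^{-\tau}.
\end{gather*}
By the second line, $\mu_\delta$ and $|J_\delta|_{g_\delta}$ differ from $\bar\mu_\delta$ and $|\bar J_\delta|_{\bar g}$ by at most $C\,r^{-2\tau-2}\,\mathfrak m_\delta$. This error is integrable, and it is absorbed by the first line for $r\geq r_0$.

Finally, consider the flux integrals of $\partial_jh_{ij}-\partial_ih_{jj}$ and $k_{ij}-k_{ll}\,\delta_{ij}$ over full coordinate spheres, normalized as in \eqref{mass}. By symmetry and Lemma \ref{chart}, they tend to $2\,m$ and $(2\,P,0)$. A change of variables and Fubini's theorem give
$$
m_\delta=2\,m\int e^{(2-n)\lambda}\,\rho_\delta\,dz\qquad\text{and}\qquad P_\delta=\int e^{(2-n)\lambda}\,O^{-1}(2\,P,0)\,\rho_\delta\,dz.\qedhere
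$$
\end{proof}

The hypersurface $\tilde\Gamma=\pi^{-1}(\Gamma)$ is of class $C^2$, because $\partial_tF=0$ on $\partial M$ near $\Gamma$ implies that $F\circ\pi$ is of class $C^2$ near $\tilde\Gamma$.

\begin{lem}\label{near}
Let $Z\subset\pi^{-1}(U)$ be compact. There are $C_1,\,C_2>0$ such that, with $T_\delta=\{|t|\leq C_1\delta\}$, the following hold as $\delta\searrow0$.
\begin{itemize}
\item[(i)] On $Z$, $g_\delta-g=O(\delta)$ and $|\partial g_\delta|+|k_\delta|=O(1)$. On $Z\setminus T_\delta$, $(g_\delta-g,k_\delta-k)=O(\delta)$ in $C^2$.
\item[(ii)] $\mu_\delta-|J_\delta|\geq-C_2$ on $Z$.
\item[(iii)] $\theta_\delta\to\theta\circ\pi$ uniformly on $\tilde\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
For $|z|\leq\delta$, we have $\Phi_z=\operatorname{id}+O(\delta)$ in $C^3$ near $Z$. If $C_1$ is large, points of $Z\setminus T_\delta$ are not moved across $T$. Since the data are smooth up to $T$ from either side, (i) follows.

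For (ii), we only need to consider $Z\cap T_\delta$. Let $w_\delta(x)$ be the density at $0$ of the image of $\rho_\delta\,dz$ under the submersion $z\mapsto t(\Phi_z(x))$. By the coarea formula, $0\leq w_\delta\leq C/\delta$. We differentiate under the integral in the sense of distributions. Denoting jumps across $T$ by square brackets and using $\delta\,w_\delta=O(1)$, we find that
$$
\partial_t^2(g_\delta)_{ij}=[\partial_tg_{ij}]\,w_\delta+O(1)\qquad\text{and}\qquad\partial_t(k_\delta)_{ij}=[k_{ij}]\,w_\delta+O(1).
$$
All other second derivatives of $g_\delta$ and first derivatives of $k_\delta$ are $O(1)$. Up to bounded terms,
$$
2\,\mu_\delta=g_\delta^{ij}g_\delta^{lq}\big(\partial_i\partial_l(g_\delta)_{jq}-\partial_i\partial_j(g_\delta)_{lq}\big)\qquad\text{and}\qquad(J_\delta)_i=g_\delta^{lq}\big(\partial_l(k_\delta)_{qi}-\partial_i(k_\delta)_{lq}\big).
$$
We may replace $g_\delta^{ij}(y,t)$ by $g^{ij}(y,0)$ at the cost of another bounded term. On $T$, we have $g^{at}=0$, $H=-\frac14\sqrt{g^{tt}}\,g^{ab}\,[\partial_tg_{ab}]$, and $\beta_a=\frac12\sqrt{g^{tt}}\,[k_{at}]$. It follows that
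$$
\mu_\delta=2\sqrt{g^{tt}}\,H\,w_\delta+O(1),\qquad(J_\delta)_a=2\sqrt{g^{tt}}\,\beta_a\,w_\delta+O(1),\qquad(J_\delta)_t=O(1).
$$
Since $H\geq|\beta|$, this proves (ii).

For (iii), let $\Pi^{ij}=g^{ij}-\nu^i\nu^j$ and write
$$
\theta=-|\nabla F|^{-1}\,\Pi^{ij}\,\partial_i\partial_jF-\Pi^{ij}\,\nu^l\,\big(\partial_ig_{jl}-\tfrac12\,\partial_lg_{ij}\big)+\Pi^{ij}\,k_{ij}.
$$
The same formula holds for $\theta_\delta$, with coefficients that differ by $O(\delta)$. If a component of $\partial g$ or $k$ is continuous, then the same component of $\partial g_\delta$ or $k_\delta$ converges to it uniformly. The components listed in \eqref{jumps} stay bounded and converge outside of $T_\delta$. Each of their coefficients is a sum of terms containing $\nu^t$ or $\Pi^{at}$. These vanish on $\tilde\Gamma\cap T$ and are therefore $O(\delta)$ on $\tilde\Gamma\cap T_\delta$.
\end{proof}

\begin{prop}\label{gluing}
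For small $\delta>0$, there are regular exteriors $(\tilde N_\delta,\tilde g_\delta,\tilde k_\delta)$ with $\tilde N_\delta\subset\tilde M$ such that, as $\delta\searrow0$,
\begin{itemize}
\item $\partial\tilde N_\delta\to\tilde\Gamma$ in $C^2$,
\item $\tilde g_\delta\to g$ uniformly and in $C^2_{loc}(\pi^{-1}(U)\setminus T)$, and
\item the energy and momentum tend to $2\,m$ and $(2\,P,0)$.
\end{itemize}
If $k=0$, then $\tilde k_\delta=0$.
\end{prop}

\begin{proof}
Let $U'\subset U$ be a closed neighborhood of $\overline{M\setminus\Omega}$. We apply Lemma \ref{near} with $Z=\pi^{-1}(U')\cap\{r\leq r_0+3\}$. Let $\chi:\tilde M\to[0,1]$ be smooth, compactly supported in $\{|t|<t_0,\ r<r_0+3\}$, and equal to $1$ near $T\cap\{r\leq r_0+1\}$. Given $\Lambda>0$, choose $\psi_\delta\in C^\infty(\mathbb R)$ with $\psi_\delta(0)=\psi_\delta'(0)=0$ and $-\Lambda\leq\psi_\delta''\leq0$ such that
$$
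\psi_\delta''=-\Lambda\ \text{ if }|t|\leq C_1\delta\qquad\text{and}\qquad\psi_\delta''=0\ \text{ if }|t|\geq2\,C_1\delta.
$$
Let $u_\delta=1+\chi\,\psi_\delta(t)$. For fixed $\Lambda$, we have $u_\delta=1+O(\delta)$ in $C^1$ and, by Lemma \ref{near}(i),
$$
L_\delta u_\delta=-\chi\,g_\delta^{tt}\,\psi_\delta''+O(\delta)\qquad\text{on }Z.
$$

Let $(\tilde g_\delta,\tilde k_\delta)$ be the conformal change of $(g_\delta,k_\delta)$ by $u_\delta$. On $Z\cap T_\delta\cap\{r\leq r_0\}$, we have $\kappa\,u_\delta^{-1}L_\delta u_\delta>C_2$ if $\Lambda$ is fixed large and $\delta$ is small. On the rest of $Z$, we have $L_\delta u_\delta\geq-O(\delta)$, while $\mu_\delta-|J_\delta|$ has a uniform positive lower bound by Lemma \ref{far}, Lemma \ref{near}(i), and \eqref{strict}. On $\{r\geq r_0+3\}$, we have $u_\delta=1$. By \eqref{conformal}, $\tilde\mu_\delta>|\tilde J_\delta|$ on $\pi^{-1}(U')$.

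By Lemma \ref{near}(iii) and \eqref{conformal}, $\tilde\Gamma$ has negative expansion for the new data. So does every smooth hypersurface sufficiently close to $\tilde\Gamma$ in $C^2$. We let $\tilde N_\delta$ be the closed exterior of such a hypersurface.
\end{proof}

\begin{rema}\label{second double}
The boundary of a regular exterior with $\tilde k=0$ is compact and has positive mean curvature with respect to the outward normal. Lemma \ref{near}(i), (ii) and the above conformal correction apply to the double across this boundary, with compactly supported fields $X_i$ that span along the interface. They give smooth metrics of positive scalar curvature that agree with the doubled metric near infinity and converge to it uniformly, and in $C^2_{loc}$ away from the interface; cp.~\cite[Theorem 5.7]{GL}.
\end{rema}

\section{Proof of Theorem \ref{doubling}}\label{proof section}

We return to the original data $(M,g,k)$.

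\begin{proof}[Proof of Theorem \ref{doubling}]
We apply Proposition \ref{reduction} with $\varepsilon=1/i$ and neighborhoods that shrink to $K$, and then Proposition \ref{gluing} with $\delta=\delta_i$ small. Conformal changes preserve the normal direction of $\partial M$, so the same smooth structure on $\tilde M$ can be used for all $i$. We obtain regular exteriors $(\tilde N_i,\tilde g_i,\tilde k_i)$ such that
\begin{itemize}
\item[(a)] $\tilde N_i$ is closed in $\tilde M$ and disjoint from $\pi^{-1}(K)$, and $\tilde M\setminus\tilde N_i$ lies in any given neighborhood of $\pi^{-1}(K)$ for $i$ large,
\item[(b)] $\tilde g_i\to\pi^*g$ uniformly and in $C^2_{loc}(\pi^{-1}(N\setminus\partial M))$, and
\item[(c)] $\tilde m_i\to2\,m$ and $\tilde P_i\to(2\,P,0)$.
\end{itemize}
A hypersurface enclosing $\partial\tilde N_i$ bounds a subset of $\tilde M$ whose two halves are competitors for $A(K)$. By (b), $\liminf_i\tilde A_i\geq2\,A(K)$. Conversely, let $E$ be a competitor for $A(K)$. The set $\pi^{-1}(E)$ has perimeter $2\Per(E)$. By (a), it contains a neighborhood of the closure of $\tilde M\setminus\tilde N_i$ for $i$ large. Approximating it by smooth sets, we find that $\limsup_i\tilde A_i\leq2\Per(E)$. Hence $\tilde A_i\to2\,A(K)$.
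\end{proof}

\begin{proof}[Proof of \eqref{RPI} and of Corollary \ref{spacetime}]
Apply \eqref{smooth RPI}, respectively $(\mathrm P_n)$, to $(\tilde N_i,\tilde g_i,\tilde k_i)$ and let $i\to\infty$. Here we use that $A(K)>0$ and that $\frac14\cdot2^{\frac{n-2}{n-1}}=2^{-\frac n{n-1}}$.
\end{proof}

\section{Capacity and rigidity}\label{rigidity section}

In this section, $(M,g,k)$ and $K$ are as in Theorem \ref{doubling} and $k=0$.

The competitors for $\capa(K)$ form an affine space. Let $\varphi$ be the element of least norm in its closure with respect to the Dirichlet norm. For every competitor $f$,
\begin{equation}\label{pythagoras}
\int_M|\nabla f|^2=(n-2)\,\omega_{n-1}\capa(K)+\int_M|\nabla(f-\varphi)|^2.
\end{equation}
The function $\varphi$ is smooth and harmonic in $N$, satisfies $\partial_\eta\varphi=0$ on $N\cap\partial M$, and extends continuously by $1$ to $\Sigma_{\rm reg}$. We make no claim about its behavior at $S$. Let $v_0$ be the supersolution from Lemma \ref{supersolutions}(i), scaled to equal $1$ near $K$. Replacing a competitor $f$ by $\min\{\max\{f,0\},v_0\}$ does not increase its energy, so $0\leq\varphi\leq v_0\leq1$. By the strong maximum principle and Schauder estimates, $0<\varphi<1$ in $N$ and $\varphi=O_2(r^{2-n})$. On $N$, we put
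$$
u_+=1-\tfrac12\,\varphi,\qquad u_-=\tfrac12\,\varphi,\qquad g_\pm=u_\pm^{\frac4{n-2}}\,g.
$$

\begin{lem}\label{ricci}
We have $m\geq\capa(K)$. If $m=\capa(K)$, then $\Ric(g_+)=\Ric(g_-)=0$ in $N$.
\end{lem}

\begin{proof}
Let $(\tilde N_i,\tilde g_i)$ be as in Section \ref{proof section}. Let $X_i$ be the double of $\tilde N_i$ across its boundary, with the two sheets labeled $+$ and $-$. By Remark \ref{second double}, $X_i$ carries a smooth metric $\gamma_i$ with $R(\gamma_i)>0$ that has property (b) on each sheet and whose two ends have mass $\tilde m_i$.

Let $w\in C^\infty(X_i)$ be equal to $1$ far out in the end $+$ and to $0$ far out in the end $-$. We regard its restrictions $w_\pm$ to the sheets as functions on $\tilde N_i$, and we pull back $g$, $\varphi$, and $u_\pm$ by $\pi$. Let
$$
\xi_\pm=w_\pm-u_\pm\qquad\text{and}\qquad e^2=\int_{\tilde N_i}|\nabla\xi_+|^2+|\nabla\xi_-|^2.
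$$
The function $f=1-w_++w_-$ equals $1$ on $\partial\tilde N_i$. Extended by $1$, it is a competitor for $\capa(K)$ on each half of $\tilde M$, by (a). On $\tilde N_i$, we have $f-\varphi=\xi_--\xi_+$ and $w_++w_-=1+\xi_++\xi_-$. By \eqref{pythagoras},
\begin{equation}\label{gap}
\int_{\tilde N_i}|\nabla w_+|^2+|\nabla w_-|^2=\frac12\int_{\tilde M}|\nabla f|^2+\frac12\int_{\tilde N_i}|\nabla(\xi_++\xi_-)|^2\geq(n-2)\,\omega_{n-1}\capa(K)+e^2.
\end{equation}

Fix a sign $\pm$, a ball $B\Subset N\setminus\partial M$, a smooth symmetric $(0,2)$-tensor $h$ with compact support in $B$, and $\chi\in C^\infty_c(B)$ with $0\leq\chi\leq1$. For $i$ large, we identify $B$ with one of its two copies in the sheet $\pm$. The Sobolev inequality in the end and the Poincar\'e inequality on a fixed connected domain joining $B$ to the end give
\begin{equation}\label{poincare}
|\xi|_{H^1(B)}\leq C\,|\nabla\xi|_{L^2(\tilde N_i)}
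\end{equation}
for functions $\xi$ that tend to $0$ at infinity. Here and below, $C$ is independent of $i$, $t$, and $w$.

For small $t\geq0$, let $Q$ be the quadratic form in Lemma \ref{two ends} for the metric $\gamma_i+t\,h$ and the potential
$$
V=R(\gamma_i+t\,h)-(1-t\,\chi)\,R(\gamma_i).
$$
This potential is supported in $B$, and $V\leq R(\gamma_i+t\,h)$. We write
$$
Q(w)=2\,\kappa\int_{X_i}|dw|_{\gamma_i}^2\,dv_{\gamma_i}+D_{i,t}(w).
$$
By (b), $D_{i,t}$ is a quadratic form on $H^1(B)$ of norm at most $C\,t$. As $i\to\infty$, it converges to the form $D_t$ defined in the same way from $g$. By \eqref{poincare}, the coercivity required in Lemma \ref{two ends} holds for $t$ in an interval that is independent of $i$. By \eqref{gap} and \eqref{poincare},
\begin{align*}
Q(w)&\geq(1-o(1))\,\big(4\,(n-1)\,\omega_{n-1}\capa(K)+2\,\kappa\,e^2\big)+D_{i,t}(u_\pm)-C\,t\,(e+e^2)\\
&\geq4\,(n-1)\,\omega_{n-1}\capa(K)+D_t(u_\pm)-C\,t^2-o(1)
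\end{align*}
as $i\to\infty$, uniformly in $w$. Since $\tilde m_i\to2\,m$, Lemma \ref{two ends} yields
$$
4\,(n-1)\,\omega_{n-1}\,(m-\capa(K))\geq D_t(u_\pm)-C\,t^2.
$$
For $t=0$, this is the asserted inequality.

Suppose that $m=\capa(K)$. Then $\frac d{dt}\big|_{t=0}D_t(u_\pm)\leq0$. The choice $h=0$ gives $\int\chi\,R(g)\,u_\pm^2\leq0$, so $R(g)=0$ in $N$. Now take $\chi=0$. Then $D_t(u_\pm)$ differs by a constant from
$$
\int_B\big(2\,\kappa\,|du_\pm|^2_{g+th}+R(g+t\,h)\,u_\pm^2\big)\,dv_{g+th}.
$$
Up to a boundary term that does not depend on $t$, this is the total scalar curvature of $u_\pm^{4/(n-2)}(g+t\,h)$ on $B$. As $h$ may be replaced by $-h$, the metric $g_\pm$ is critical for the total scalar curvature. Its Einstein tensor vanishes, and hence so does its Ricci tensor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{capacity}]
The inequality is contained in Lemma \ref{ricci}. Assume that $m=\capa(K)$. Let $\psi=(u_+/u_-)^{2/(n-2)}>1$, so that $g_-=\psi^{-2}g_+$. With derivatives taken with respect to $g_+$, Lemma \ref{ricci} gives
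$$
0=(n-2)\,\psi\,\nabla^2\psi+\big(\psi\,\Delta\psi-(n-1)\,|\nabla\psi|^2\big)\,g_+.
$$
Thus $\nabla^2\psi=\alpha\,g_+$ for some function $\alpha$, and $|\nabla\psi|^2=2\,\alpha\,\psi$. Differentiating the second identity and using the first, we obtain $d\alpha=0$. Since $\psi$ is not constant, $\alpha>0$. Let $\varrho_0=(2/\alpha)^{1/2}$ and $\varrho=\varrho_0\,\psi^{1/2}$. Using also $u_++u_-=1$, we obtain
\begin{equation}\label{cone}
|d\varrho|_{g_+}=1,\qquad\nabla^2(\varrho^2/2)=g_+,\qquad g=\big(1+(\varrho_0/\varrho)^{n-2}\big)^{\frac4{n-2}}\,g_+.
\end{equation}

We claim that $\varrho:N\to(\varrho_0,\infty)$ is proper. We have $\varrho\to\infty$ at infinity, $\varrho\to\varrho_0$ at the points of $\Sigma_{\rm reg}$, and $|d\varrho|_g\leq1$. By Lemma \ref{foot}, each $x\in N$ near $K$ is joined to a point of $\Sigma_{\rm reg}$ by a curve in $N$ of length at most $C\,d(x)$. Hence $\varrho(x)\leq\varrho_0+C\,d(x)$, which proves the claim.

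Since $\nabla\varrho$ is tangent to $\partial M$, its flow identifies $N$ with $(\varrho_0,\infty)\times Y$, where $Y$ is a compact connected manifold with non-empty boundary. By \eqref{cone}, $g_+=d\varrho^2+\varrho^2g_Y$. The curvature of $g_+$ is $O(r^{-\tau-2})$, the second fundamental form of $\partial M$ is $O(r^{-\tau-1})$, and $\varrho=O(r)$. By scaling, $Y$ has constant curvature $1$ and totally geodesic boundary.

The double of $Y$ is therefore covered by the unit sphere $S^{n-1}$. The preimage of $\partial Y$ is a disjoint union of equators, and thus a single equator. So $Y$ is the quotient of a hemisphere by a group of isometries that acts freely. This group fixes the pole and is trivial. By \eqref{cone}, $(N,g)$ is isometric to \eqref{schwarzschild} with mass $\varrho_0^{n-2}$.

On \eqref{schwarzschild}, we have $\varphi=2\,m/(r^{n-2}+m)$, and the capacity equals the mass. Both quantities depend only on $(N,g)$; see \cite{ABL} for the mass. This shows that $\varrho_0^{n-2}=m$ and also proves the converse.
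\end{proof}

\begin{lem}\label{first variation}
If $K$ is bounded by a horizon and equality holds in \eqref{RPI}, then $m\leq\capa(K)$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. If $W$ is small, then the set $\Omega$ in Proposition \ref{reduction} satisfies $\capa(\Omega)\leq\capa(K)+\varepsilon$ with respect to $g$. Let $\varphi_\Omega$ be the capacity potential of $\Omega$. It is continuous on $M$, by reflection and the De Giorgi-Nash estimate. It is $O_2(r^{2-n})$, and its flux at infinity is $-(n-2)\,\omega_{n-1}\capa(\Omega)$.

Let $\zeta:[0,1]\to[0,1]$ be smooth and concave with $\zeta(s)=(1+\varepsilon)\,s$ near $0$ and $\zeta=1$ near $1$. Then $v=\zeta\circ\varphi_\Omega$ is smooth on $M$, equals $1$ on an open neighborhood $W'$ of $K$, and satisfies $\Delta v\leq0$ and $\partial_\eta v=0$. Let $g_t=(1+t\,v)^{4/(n-2)}g$ for $t>0$. For this metric, $K$ is trapped and the dominant energy condition holds in $N$. By \eqref{mass change},
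$$
m(g_t)=m+2\,t\,(1+\varepsilon)\capa(\Omega).
$$

Write $A=A(K)$, and let $A_t$ be the enclosing area of $K$ for $g_t$. Choose competitors $E_t$ with $\Per_{g_t}(E_t)\leq A_t+t^2$. Since $A_t\leq(1+t)^\kappa A$, we have $\Per_g(E_t)\to A$ as $t\searrow0$. By Lemma \ref{hull}, $E_t\to K$ in $L^1_{loc}$. Lower semicontinuity gives $\Per_g(E_t;W')\geq A-o(1)$. Therefore,
$$
A_t+t^2\geq\Per_g(E_t)+\kappa\,t\Per_g(E_t;W')\geq(1+\kappa\,t)\,A-o(t).
$$
We now use \eqref{RPI} for $g_t$ and equality for $g$. Since $\kappa\,(n-2)/(n-1)=2$, we obtain $m(g_t)\geq(1+2\,t)\,m-o(t)$. Thus $m\leq(1+\varepsilon)\,(\capa(K)+\varepsilon)$ for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{penrose}]
We proved \eqref{RPI} in Section \ref{proof section}. If equality holds for $K$, then it holds for $K^*$, by Lemma \ref{hull}. Lemma \ref{first variation} and Theorem \ref{capacity}, applied to $K^*$, show that $(M\setminus K^*,g)$ is isometric to \eqref{schwarzschild}.

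Conversely, in \eqref{schwarzschild}, the radial projection onto the hemisphere $\{r=m^{1/(n-2)}\}$ does not increase area. The enclosing area is therefore $\frac12\,\omega_{n-1}\,(4\,m)^{\frac{n-1}{n-2}}$, which gives equality in \eqref{RPI}.
\end{proof}

\appendix

\section{Asymptotically flat manifolds}\label{af appendix}

Here we state the result from the literature on which Theorems \ref{penrose} and \ref{capacity} rest, along with two consequences.

A smooth, connected, complete Riemannian manifold $(X,\gamma)$ with compact, possibly empty, boundary is asymptotically flat if $R(\gamma)$ is integrable and if the complement of a compact set consists of finitely many ends $\{x\in\mathbb R^n:r>1\}$ on which $\gamma-\bar g=O_2(r^{-\tau})$. The energy $\tilde m$ and the momentum $\tilde P$ of an end are given by \eqref{mass} with full spheres, without the boundary term, and with $1\leq a\leq n$. If there is one end, then $\tilde A$ is the infimum of the areas of smooth closed hypersurfaces that enclose $\partial X$.

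\begin{thm}[{\cite[Theorem 1.2]{BZ}}]\label{BZ thm}
Let $(X,\gamma)$ be asymptotically flat with one end and $n\geq3$. Let $\Sigma_0\subset X\setminus\partial X$ be the compact, almost-minimizing boundary of an exterior region in which $R(\gamma)\geq0$. Assume that the regular part of $\Sigma_0$ is minimal and that $\Sigma_0$ is its own outermost minimizing enclosure. Then
$$
\tilde m\geq\frac12\,\bigg(\frac{\mathcal H^{n-1}(\Sigma_0)}{\omega_{n-1}}\bigg)^{\frac{n-2}{n-1}}.
$$
\end{thm}

Suppose that $X$ has one end, that $R(\gamma)\geq0$, and that $\partial X\neq\emptyset$ has negative mean curvature with respect to the normal pointing into $X$. Then $\partial X$ is a strict barrier. Its outermost minimizing enclosure lies in the interior of $X$, is locally area-minimizing, and has area $\tilde A$. Hence
\begin{equation}\label{smooth RPI}
\tilde m\geq\frac12\,\bigg(\frac{\tilde A}{\omega_{n-1}}\bigg)^{\frac{n-2}{n-1}}.
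\end{equation}

\begin{lem}\label{two ends}
Let $(X,\gamma)$ be asymptotically flat with two ends and without boundary. Let $V\in C_c^\infty(X)$ with $V\leq R(\gamma)$, and let $Q(w)=\int_X2\,\kappa\,|\nabla w|^2+V\,w^2$. Assume that $Q(\xi)\geq\int_X|\nabla\xi|^2$ for all $\xi\in C_c^\infty(X)$. Then the mass $\tilde m$ of the first end satisfies
$$
2\,(n-1)\,\omega_{n-1}\,\tilde m\geq\inf_wQ(w),
$$
where $w\in C^\infty(X)$ equals $1$ far out in the first end and $0$ far out in the second.
\end{lem}

\begin{proof}
By coercivity, the equation $2\,\kappa\,\Delta w=V\,w$ has solutions $w_1$ and $w_2$ whose limits in the two ends are $(1,0)$ and $(0,1)$, up to errors $O_2(r^{2-n})$. Testing with their negative parts and using the strong maximum principle, we see that they are positive. Integration by parts gives
$$
\inf_wQ(w)=Q(w_1)=2\,\kappa\lim_{r\to\infty}\int_{S_r}\partial_rw_1,
$$
where $S_r$ lies in the first end. For $\varepsilon>0$, the metric $(w_1+\varepsilon\,w_2)^{4/(n-2)}\gamma$ is asymptotically flat and has non-negative scalar curvature. We cut off its second end along a large coordinate sphere. By \eqref{smooth RPI}, the mass of its first end is non-negative, that is,
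$$
\tilde m-\frac2{(n-2)\,\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\partial_r(w_1+\varepsilon\,w_2)\geq0.
$$
Now let $\varepsilon\searrow0$.
\end{proof}

\section{Conformal perturbations}\label{conformal appendix}

For a smooth function $u>0$, let $(g^u,k^u)=(u^{\frac4{n-2}}g,u^{\frac2{n-2}}k)$. Let $Lu=-\Delta u-|k|\,|\nabla u|$. The operator $L$ is positively homogeneous, and $L(v+w)\geq Lv+Lw$. A computation gives
$$
\mu(g^u,k^u)=u^{-\frac4{n-2}}\,(\mu-\kappa\,u^{-1}\Delta u)\qquad\text{and}\qquad J(g^u,k^u)=u^{-\frac2{n-2}}\,\big(J+\kappa\,u^{-1}k(\nabla u,\cdot\,)\big).
$$
Together with the transformation law of the mean curvature, this implies that
\begin{equation}\label{conformal}
\begin{aligned}
u^{\frac4{n-2}}\,(\mu-|J|)(g^u,k^u)&\geq\mu-|J|+\kappa\,u^{-1}Lu,\\
u^{\frac2{n-2}}\,(H-|\beta|)(g^u,k^u)&=H-|\beta|-\kappa\,u^{-1}\partial_\eta u,\\
u^{\frac2{n-2}}\,\theta(g^u,k^u)&=\theta+\kappa\,u^{-1}\partial_\nu u.
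\end{aligned}
\end{equation}
Suppose that $u-1=O_2(r^{2-n})$ and that $\Delta u$ and $\partial_\eta u$ are integrable. Then $(M,g^u,k^u)$ is an asymptotically flat half-space with the same momentum as $(M,g,k)$, and
\begin{equation}\label{mass change}
m(g^u)=m(g)-\frac2{(n-2)\,\omega_{n-1}}\lim_{r\to\infty}\int_{S_r^+}\partial_ru.
\end{equation}

Let $v_\infty=r^{2-n}-r^{2-n-\sigma}-\varepsilon_0\,x^n\,r^{1-n-\sigma}$. Note that $\sigma<\tau$ and $\Delta_{\bar g}r^{2-n-\sigma}=\sigma\,(n-2+\sigma)\,r^{-n-\sigma}$. If $\varepsilon_0>0$ is small, then there is $c>0$ such that, for $r$ large,
\begin{equation}\label{v infinity}
Lv_\infty\geq c\,r^{-n-\sigma}\qquad\text{and}\qquad-\partial_\eta v_\infty\geq c\,r^{1-n-\sigma}.
\end{equation}
A function $v\in C^\infty(M)$ is \emph{admissible} if $Lv\geq0$ in $N$, $\partial_\eta v\leq0$ on $N\cap\partial M$, and $v$ is a non-negative constant multiple of $v_\infty$ outside of a compact set. Admissible functions form a convex cone. We construct them by pushing errors to infinity with bump functions, a device known from the construction of subharmonic exhaustions; see \cite{Demailly}.

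\begin{lem}\label{supersolutions}
\leavevmode
\begin{itemize}
\item[(i)] There is an admissible $v_0>0$ that equals $v_\infty$ near infinity and equals its maximum near $K$.
\item[(ii)] If $Z\subset M$ is closed and disjoint from $K$, there is an admissible $v$ with $Lv\geq r^{-n-\sigma}$ on $Z$ and $-\partial_\eta v\geq r^{1-n-\sigma}$ on $Z\cap\partial M$.
\item[(iii)] If $Z\subset\Sigma_{\rm reg}$ is compact, there is an admissible $v$ with $\partial_\nu v\leq0$ on $\Sigma_{\rm reg}$ and $\partial_\nu v\leq-1$ on $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $r_1$ such that $\{r\geq r_1\}\subset N$ and such that $v_\infty>0$ and \eqref{v infinity} hold there. Let $\zeta$ be smooth, concave, non-decreasing, equal to the identity near $0$, and constant beyond $\frac12\min_{\{r=r_1\}}v_\infty$. The function $v_0=\zeta\circ v_\infty$, extended by a constant, proves (i).

Let $\mathcal C$ be the cone of admissible functions that are constant near $K$. Let $G$ be the open set of points of $N\setminus\partial M$ at which $Lv>0$ for some $v\in\mathcal C$. By (i), $G\neq\emptyset$. We use two observations.

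First, let $w\in C_c^\infty(M)$ satisfy $\partial_\eta w\leq0$, and suppose that $Lw\geq0$ in $N$ outside of a compact subset of $G$. By compactness, there is $v\in\mathcal C$ such that $w+v$ is admissible. We call $w+v$ a correction of $w$. It satisfies $L(w+v)\geq Lw$ and $\partial_\eta(w+v)\leq\partial_\eta w$ in $N$, and $d(w+v)=dw$ near $K$.

Second, for a smooth function $\xi$, let $b_\xi=-e^{-\lambda/\xi}$ where $\xi>0$ and $b_\xi=0$ elsewhere. Where $\xi>0$,
$$
Lb_\xi=e^{-\lambda/\xi}\,\big((\lambda^2\xi^{-4}-2\,\lambda\,\xi^{-3})\,|\nabla\xi|^2+\lambda\,\xi^{-2}\,(\Delta\xi-|k|\,|\nabla\xi|)\big).
$$
On any compact set on which $d\xi\neq0$, this is positive wherever $\xi>0$, provided that $\lambda$ is large.

Let $\{|y|\leq1\}\subset N\setminus\partial M$ be a coordinate ball centered at a point of $G$, and let $\xi=1-|y|^2$. For $\lambda$ large, $b_\xi$ has a correction. This correction lies in $\mathcal C$ and shows that the open ball is contained in $G$. Since $N\setminus\partial M$ is connected, each of its points lies in such a ball. Thus $G=N\setminus\partial M$.

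Now let $x\in N\cap\partial M$ or $x\in\Sigma_{\rm reg}$. Let $(y,t)$ be Fermi coordinates of $\partial M$, respectively of $\Sigma$, centered at $x$, with $t>0$ on the side of $N\setminus\partial M$. For small $\epsilon>0$, let $\xi=t+\epsilon-|y|^2$ and $w=\chi(t)\,b_\xi$, where $\chi=1$ for $t\leq\epsilon/2$ and $\chi=0$ for $t\geq\epsilon$. For $\lambda$ large, $w$ has a correction and $Lw(x)>0$. Moreover, $\partial_tw\leq0$ on $\{t=0\}$, with strict inequality at $x$. By compactness, (ii) and (iii) follow upon taking positive combinations of $v_0$ and finitely many of the corrections we have constructed.
\end{proof}

\section{Potentials of small sets and rounding of corners}

This appendix contains the two constructions used in Section \ref{reduction section}.

\begin{lem}\label{potential}
Let $S$ be a compact set of Hausdorff dimension less than $n-1$ in a Riemannian $n$-manifold without boundary, where $n\geq3$. For every $\Lambda>0$, there is a smooth function $\phi$ such that, at every point of $S$, $|\nabla\phi|\leq1$ and $\tr_\Pi\nabla^2\phi\geq\Lambda$ for all hyperplanes $\Pi$.
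\end{lem}

\begin{proof}
Fix $\alpha\in(1,n-1)$ with $\mathcal H^\alpha(S)=0$ and let $c_0=(n-1-\alpha)/2$. Choose $\rho_0>0$ such that, for all $z\in S$, the function $\frac12\dist(\,\cdot\,,z)^2$ is smooth on $B_{3\rho_0}(z)$ and its Hessian has trace at least $\alpha+c_0$ on every hyperplane there.

Let $0<\epsilon<\rho_0^\alpha$. Among all finite covers of $S$ by open balls $B_{r_i}(z_i)$ with $z_i\in S$ and $\sum_ir_i^\alpha<\epsilon$, take one with the least number of balls. Let $d_i=\dist(\,\cdot\,,z_i)$. For $x\in S$ and $\rho>0$,
\begin{equation}\label{packing}
\sum_{i\,:\,d_i(x)+r_i\leq\rho}r_i^\alpha\leq\min\{\epsilon,\rho^\alpha\}.
\end{equation}
Indeed, if the sum exceeded $\rho^\alpha$, it would have at least two terms, and the corresponding balls could be replaced by the single ball $B_\rho(x)$.

Let $\zeta$ be a primitive of $\frac12\,s^{-\alpha/2}$. Let $\chi$ be smooth with $\chi=1$ on $[0,\rho_0]$ and $\chi=0$ on $[2\,\rho_0,\infty)$. Define
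$$
\phi_\epsilon=\sum_ir_i^\alpha\,\chi(d_i)\,\zeta(d_i^2+r_i^2).
$$
Let $x\in S$. The terms with $d_i(x)\geq\rho_0$ contribute $O(\epsilon)$ to the first two derivatives of $\phi_\epsilon$ at $x$. For the other terms,
$$
|\nabla\zeta(d_i^2+r_i^2)|\leq C\,(d_i+r_i)^{1-\alpha}
$$
and
$$
\nabla^2\zeta(d_i^2+r_i^2)=(d_i^2+r_i^2)^{-\frac\alpha2}\,\Big(\nabla^2\frac{d_i^2}2-\frac{\alpha\,d_i^2}{d_i^2+r_i^2}\,\nabla d_i\otimes\nabla d_i\Big).
$$
The trace of this Hessian on any hyperplane is at least $c_0\,(d_i^2+r_i^2)^{-\alpha/2}$. Since $d_i(x)<r_i$ for some $i$, we obtain $\tr_\Pi\nabla^2\phi_\epsilon(x)\geq2^{-\alpha/2}\,c_0-C\,\epsilon$. By \eqref{packing},
$$
\sum_ir_i^\alpha\,(d_i(x)+r_i)^{1-\alpha}\leq(\alpha-1)\int_0^\infty\rho^{-\alpha}\min\{\epsilon,\rho^\alpha\}\,d\rho=\alpha\,\epsilon^{1/\alpha}.
$$
Hence $\nabla\phi_\epsilon\to0$ uniformly on $S$ as $\epsilon\searrow0$. For $\epsilon$ small, a multiple of $\phi_\epsilon$ has the required properties.
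\end{proof}

\begin{lem}[Cp.~\cite{KH}]\label{corners}
Let $F_0,\dots,F_p\in C^\infty(M)$ be bounded above by a negative constant outside of a compact set. Call $i$ active at $x$ if $F_i(x)=\max_jF_j(x)=0$. Suppose that, at every point, the functions with active index have non-zero, pairwise linearly independent differentials and satisfy $\mathcal TF_i>0$. Let $G=\sum_ie^{\lambda F_i}$. If $\lambda$ is large, then $\mathcal TG>0$ wherever $1/2\leq G\leq1$ and $dG\neq0$.

If, in addition, $\partial_\eta F_i>0$ whenever $i$ is active at a point of $\partial M$, then $\partial_\eta G>0$ on $\partial M\cap\{1/2\leq G\leq1\}$ for $\lambda$ large.
\end{lem}

\begin{proof}
Consider a sequence $\lambda\to\infty$ and points $x_\lambda$ with $1/2\leq G(x_\lambda)\leq1$. Then $\max_iF_i(x_\lambda)\to0$. Along a subsequence, $x_\lambda\to x$ and $w_i=e^{\lambda F_i(x_\lambda)}\to\bar w_i$. Some $\bar w_i$ is positive, and $\bar w_i>0$ only if $i$ is active at $x$. If $x_\lambda\in\partial M$, then $\lambda^{-1}\partial_\eta G(x_\lambda)\to\sum_i\bar w_i\,\partial_\eta F_i(x)$. This proves the second claim.

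Suppose that $dG(x_\lambda)\neq0$ and $\mathcal TG(x_\lambda)\leq0$. We may assume that $\Pi=\ker dG(x_\lambda)$ converges to a hyperplane $\bar\Pi$. At $x_\lambda$,
$$
0\geq\lambda^{-1}\,\mathcal TG=\sum_iw_i\tr_\Pi\nabla^2F_i+\lambda\sum_iw_i\,\big|dF_i|_\Pi\big|^2-\Big|\sum_iw_i\nabla F_i\Big|\tr_\Pi k.
$$
The first and the last term are bounded. Hence $dF_i(x)$ vanishes on $\bar\Pi$ whenever $\bar w_i>0$. By linear independence, there is exactly one such $i$. Dropping the middle term and passing to the limit, we obtain $\mathcal TF_i(x)\leq0$, a contradiction.
\end{proof}

\section{Minimizing enclosures}

In this appendix, $k=0$. We use the standard theory of sets of finite perimeter as in \cite{Maggi}. In particular, a non-empty perimeter-minimizing cone contained in a half-space is that half-space, and a point at which a minimizer has such a tangent cone is regular. Local minimizers are represented by their supports.

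\begin{lem}\label{minimizers}
Suppose that $K$ minimizes $\Per$ with respect to changes supported in a neighborhood in $M$ of a point $x\in\Sigma$. Then {\rm(T1)}, {\rm(T2)}, and {\rm(T3)} hold near $x$.
\end{lem}

\begin{proof}
Away from $\partial M$, $\Sigma$ is a smooth minimal hypersurface outside of a set of dimension at most $n-8$. A test function confines the tangent cones to a half-space, so it can exist only at a regular point.

Near $\partial M$, we reflect in Fermi coordinates; cp.~\cite{Gruter}. The doubled set minimizes perimeter for a Lipschitz metric. Its frontier is therefore of class $C^1$ outside of a set of dimension at most $n-8$; see \cite{Morgan}. Its tangent cones at points of $\partial M$ are minimizing and invariant under the reflection. At a regular point, the tangent half-space is thus orthogonal to $\partial M$. It follows that $\Sigma\cap\partial M$ has dimension at most $n-2$. Finally, a test function with $\partial_\eta\phi>0$ would confine a tangent cone to a set $\{\ell(x')+|x^n|\leq0\}$ with $\ell$ linear. This is impossible, because such a set lies in a half-space but does not contain one.
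\end{proof}

\begin{lem}\label{hull}
Let $K$ be trapped. Among the sets of finite volume that contain $K$, there is a largest minimizer $K^*$ of $\Per$. It is a trapped set bounded by a horizon, and its frontier $\Sigma^*$ satisfies $\mathcal H^{n-1}(\Sigma^*)=A(K^*)=A(K)$.

If $K$ is bounded by a horizon, then $K^*=K$, and every sequence of bounded sets $E_i\supset K$ with $\Per(E_i)\to A(K)$ converges to $K$ in $L^1_{loc}$.
\end{lem}

\begin{proof}
The isoperimetric inequality $|E|^{(n-1)/n}\leq C\Per(E)$ holds for subsets of $M$ of finite volume. Every minimizing sequence therefore has a subsequence that converges in $L^1_{loc}$ to a minimizer. By the volume density estimate in the end, minimizers are bounded. By submodularity and lower semicontinuity, countable unions of minimizers are minimizers. So there is a largest one, and we let $K^*$ be the union of its support and $K$.

At the points of $\Sigma^*\setminus K$, Lemma \ref{minimizers} applies. Let $x\in\Sigma^*\cap\Sigma_{\rm reg}$. Near $x$, $K^*$ solves an obstacle problem with a smooth obstacle, and its tangent cones contain a half-space. Hence $\Sigma^*$ is of class $C^{1,1}$ near $x$; cp.~\cite[Theorem 1.3]{HI}. Its mean curvature is non-negative, vanishes off the contact set, and agrees with that of $\Sigma$ almost everywhere on the contact set. By (T1), it vanishes almost everywhere, so $\Sigma^*$ is smooth and minimal near $x$. The remaining points of $\Sigma^*$ lie in $S$. There, test functions for $K^*$ are test functions for $K$. In particular, these points are not regular. Thus $K^*$ satisfies (T1), (T2), and (T3), and $\Per(K^*)=\mathcal H^{n-1}(\Sigma^*)$.

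Adding a bounded component of $M\setminus K^*$ to $K^*$ would not increase the perimeter. So $M\setminus K^*$ is connected and $K^*$ is trapped. By maximality, it is bounded by a horizon.

We have $\Per(K^*)\leq A(K)\leq A(K^*)$ by definition. For the reverse inequality, we use (T2) to cover $\Sigma^*\setminus\Sigma^*_{\rm reg}$ by finitely many open balls of arbitrarily small total perimeter. We add these balls to $K^*$, together with a thin collar over a smooth compact piece of $\Sigma^*_{\rm reg}$ whose interior contains the rest of $\Sigma^*$. This shows that $A(K^*)\leq\Per(K^*)$.

If $K$ is bounded by a horizon, then it is the only minimizer. The last claim now follows from the first paragraph.
\end{proof}

\end{document}
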